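\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\eb{\varepsilon}
\def\Cal{\mathcal}
\def\Dt{\partial_t}
\DeclareMathOperator{\aff}{aff}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{problem}[proposition]{Problem}
\numberwithin{equation}{section}

\title[Optimal determining functionals]
{Determining functionals for dissipative PDEs: the optimal number and the optimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider semilinear parabolic equations with finitely many equilibria and a global attractor of box-counting dimension at most $d$. For every real $d\ge5/2$, we show that a prevalent polynomial of degree $\lfloor d+1/2\rfloor$ is a determining functional, and we construct an equation for which no polynomial of lower degree is determining. The previously known degree was quadratic in $d$. More generally, $N$ polynomials of degree $m\ge3$ suffice for all such equations if and only if $N(2m-1)>2(d-1)$. We also show that the minimal number of continuous determining functionals equals the embedding dimension of the set of equilibria for every continuous semigroup with a compact global attractor.
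\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}

The long-time behaviour of a solution of a dissipative PDE can often be recognized from finitely many scalar measurements. A continuous map $F=(F_1,\dots,F_N)$ from the phase space $H$ to $\R^N$ is an \emph{asymptotically determining} system of functionals if, for any two trajectories,
$$
F(x(t))-F(y(t))\to0\quad\text{implies}\quad \|x(t)-y(t)\|_H\to0\qquad(t\to\infty).
$$
The notion goes back to the work of Foias and Prodi \cite{FP} and Ladyzhenskaya \cite{Lad} on Fourier modes of the Navier--Stokes system. Nodal values and general linear functionals were treated later, see \cite{FT,CJT,Chu}. In the classical estimates, $N$ grows with the physical parameters of the problem.

Kalantarov, Kostianko and Zelik \cite{KKZ} found that nonlinear functionals behave differently. They studied the equation
\begin{equation}\label{eq}
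\Dt u+Au-f(u)=g
\end{equation}
in a Hilbert space $H$, under the assumptions recalled in Section \ref{s1}. Let $\Cal A$ be its global attractor, $\Cal R$ the set of equilibria and $d=\dim_B\Cal A$ the upper box-counting dimension. Their main theorem says that a single prevalent functional is determining when $\Cal R$ is finite, and that it can be taken to be a polynomial. The degree obtained in \cite[Theorem 4.3]{KKZ} is $2k$ with $k\ge(d+1)^2$. For arbitrary $\Cal R$ they obtained
\begin{equation}\label{gap}
\dim_{emb}(\Cal R)\le\dim_{det}(S(t),H)\le\dim_{emb}(\Cal R)+1.
\end{equation}
Here $\dim_{det}$ is the least $N\ge1$ for which a determining system exists, and $\dim_{emb}(\Cal R)$ is the least $N\ge1$ for which there is a continuous injection $\Cal R\to\R^N$. They also showed that one linear functional may be insufficient. See \cite{Z,IKKZ} for later accounts.

These results rely on Robinson's infinite-dimensional version \cite{R11} of the delay embedding theorem of Takens \cite{Tak} and Sauer, Yorke and Casdagli \cite{SYC}. In that approach a polynomial has to interpolate arbitrary values at about $2k$ points, where $k>2d$ is the number of delays. So even in a finite-dimensional phase space it gives a degree of about $4d$, see \cite{SYC,BGS}.

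The purpose of this paper is to find the optimal degree and the optimal number of functionals. Let $\Cal P_m$ be the Banach space of continuous real polynomials on $H$ of degree at most $m$. Our main result is the following.

\begin{theorem}\label{Th.main}
Let the attractor of equation \eqref{eq} satisfy $\dim_B\Cal A\le d$, and let the integers $m\ge3$ and $N\ge1$ satisfy
\begin{equation}\label{cond}
N(2m-1)>2(d-1).
\end{equation}
Then there is a prevalent subset of $\Cal P_m^N$ whose elements are asymptotically determining if and only if they are injective on $\Cal R$. If $\Cal R$ is finite, a prevalent $F\in\Cal P_m^N$ is asymptotically determining.
\end{theorem}

Condition \eqref{cond} cannot be weakened, even if one asks only for the existence of a determining system.

\begin{theorem}\label{Th.sharp}
Let $m,N\ge1$ and $N(2m-1)\ge2$. There is an equation \eqref{eq} with a smooth nonlinearity, exactly one equilibrium and
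$$
\dim_B\Cal A\le 1+\tfrac12N(2m-1),
$$
for which no $F\in\Cal P_m^N$ is asymptotically determining.
\end{theorem}

For $N=1$, the two theorems give the sharp form of the main theorem of \cite{KKZ}.

\begin{corollary}\label{Cor.deg}
Let $d\ge5/2$ be real. The least $m$ such that every equation \eqref{eq} with finite $\Cal R$ and $\dim_B\Cal A\le d$ has a determining functional in $\Cal P_m$ is
$$
m=\lfloor d+1/2\rfloor.
$$
For this $m$, the determining functionals are prevalent in $\Cal P_m$.
\end{corollary}

For $d<5/2$, Theorem \ref{Th.main} shows that cubic polynomials suffice. We do not determine the optimal degree in that range.

The next result closes the gap in \eqref{gap}. It needs neither the structure of \eqref{eq} nor the finite dimensionality of the attractor.

\begin{theorem}\label{Th.dim}
Let $S(t)$ be a semigroup on a Banach space $H$ which is jointly continuous in $(t,u)$ and has a compact global attractor. Then
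$$
\dim_{det}(S(t),H)=\dim_{emb}(\Cal R).
$$
\end{theorem}

For invertible flows on compact spaces and one functional, this is essentially the Bebutov--Kakutani theorem \cite{Beb,Kak}; see \cite{GJT,GHO} for recent refinements. Our short proof adapts Kakutani's idea of perturbations with a large derivative to semigroups. The main novelty of the paper lies in Theorems \ref{Th.main} and \ref{Th.sharp}.

As in \cite{Aey,Tak,SYC}, the proof of Theorem \ref{Th.main} compares the number of parameters with the number of conditions. Pairs of trajectories depend on $2(d-1)$ parameters and a relative time shift. We show that the identity $F(x(t))\equiv F(y(t))$ usually imposes at least $2m$ conditions on a polynomial of degree $m$, which is about twice what interpolation gives. The pairs which impose fewer conditions depend on fewer parameters: either one trajectory is confined to a small algebraic set determined by the other, or the time shift is locked. The number $2m-1$ in \eqref{cond} is attained by parallel circles.

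The paper is organized as follows. Section \ref{s1} contains the assumptions and a reduction to trajectories which are not straight. Theorem \ref{Th.dim} is proved in Section \ref{s2}. Section \ref{s3} is algebraic and counts the conditions imposed by a pair of curves. Theorem \ref{Th.main} is proved in Section \ref{s4}, and the example for Theorem \ref{Th.sharp} is built in Section \ref{s5}. Section \ref{s6} lists two open problems.

\section{Preliminaries}\label{s1}

We use the assumptions of \cite{KKZ}. The operator $A=A^*>0$ has a compact inverse and an orthonormal base of eigenvectors $\{e_i\}$. We set $H^s=D(A^{s/2})$. For some $\alpha\in[0,1)$, we have $g\in H^{-\alpha}$, and $f:H^\alpha\to H^{-\alpha}$ is bounded and globally Lipschitz.

It is standard that \eqref{eq} generates a jointly continuous semigroup $S(t)$ in $H$ with a compact global attractor $\Cal A$ of finite box-counting dimension. The attractor is bounded in $H^1$ and is the union of all bounded complete trajectories, see \cite{BV,Hen}. Below, a \emph{complete trajectory} always lies on $\Cal A$. Backward uniqueness is not assumed.

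Two regularity properties will be used. First, the embedding $H^1\subset H^\alpha$ is compact, so the velocity $g+f(u)-Au$ is continuous from $\Cal A$ to $H^{-2}$. It vanishes exactly on $\Cal R$. In particular, $(S(t)u,e_i)$ is differentiable in $t$, and its derivative is jointly continuous on $\R_+\times\Cal A$.

Second,
\begin{equation}\label{lip}
(t,u)\mapsto S(t)u\quad\text{is Lipschitz on } [0,T]\times\Cal A\ \text{ for every }T.
\end{equation}
Indeed, the difference $v$ of two solutions satisfies $\frac d{dt}\|v\|_H^2+\|v\|_{H^1}^2\le C\|v\|_H^2$, which gives the Lipschitz continuity in $u$. Multiplying by $t^2$ and using $\|v\|_H^2\le\|v\|_{H^1}\|v\|_{H^{-1}}$, we get $\|v(1)\|_H\le C\sup_{[0,1]}\|v\|_{H^{-1}}$. Apply this to $v=u(\cdot+s)-u$, where $u$ is a complete trajectory. Since $\Dt u$ is uniformly bounded in $H^{-1}$, the Lipschitz continuity in $t$ follows.

\begin{definition}
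A map $F$ \emph{confuses} two complete trajectories $x,y$ if $F(x(t))=F(y(t))$ for all $t\in\R$. It is \emph{separating} if it confuses no two distinct complete trajectories.
\end{definition}

For any jointly continuous semigroup with a compact global attractor, a continuous separating map is asymptotically determining, see \cite[Proposition 2.3]{KKZ}. Indeed, if $\|x(t_n)-y(t_n)\|_H\ge\eb$ with $t_n\to\infty$, then along a subsequence the shifts by $t_n$ converge to two distinct complete trajectories. These are confused if $F(x(t))-F(y(t))\to0$. It is also clear that a determining map is injective on $\Cal R$.

\begin{definition}
A pair $(x,y)$ of non-constant complete trajectories of \eqref{eq} is \emph{curved} if there is a bounded open interval $J$ such that $x(t)\ne y(t)$ and $x(t)\notin\Cal R$ on $\bar J$, and $x(J)$ is not contained in a line.
\end{definition}

\begin{lemma}\label{L.curved}
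A continuous map $F$ which is injective on $\Cal R$ and confuses no curved pair is separating.
\end{lemma}

\begin{proof}
Let $F$ confuse $x\ne y$. They are not both constant. If $y$ is constant, then so is $F(x(t))$, and we replace $y$ by a shift of $x$ different from $x$. Thus we may assume that neither is constant.

By forward uniqueness, $x(t)\neq y(t)$ exactly on an interval $(-\infty,t_*)$, where $t_*\le\infty$. Neither $(x,y)$ nor $(y,x)$ is curved, so on this interval each trajectory moves along a line, necessarily monotonically. Their limits at $-\infty$ are equilibria with the same value of $F$, so they are the same point $p$. Their limits at $t_*$ also coincide, for the same reason if $t_*=\infty$ and by definition otherwise. Call this limit $q$. Then $q\ne p$, and both trajectories run through the segment $(p,q)$.

The velocity depends only on the position, so $y(t)\equiv x(t+s)$ for some $s\ne0$. Hence $F(x(t))$ is periodic. Since it has a limit at $-\infty$, it is constant. Therefore $F(q)=F(p)$ and $q\notin\Cal R$. But then $t_*<\infty$, and both trajectories first reach $q$ at time $t_*$. This forces $s=0$, a contradiction.
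\end{proof}

Finally, a subset $\Cal G$ of a Banach space is \emph{prevalent} \cite{HSY} if it contains a Borel set all of whose translates have full measure for some compactly supported probability measure.

\section{The determining dimension}\label{s2}

\begin{proof}[Proof of Theorem \ref{Th.dim}]
Only the upper bound needs a proof. Let $\Phi:\Cal R\to\R^N$ be continuous and injective. Let $\Cal E$ be the space of its continuous extensions to $\Cal A$, with the uniform metric. This space is complete, and it is non-empty by the Tietze theorem.

Fix $u_0\in\Cal A\setminus\Cal R$ and $v_0\in\Cal A$ with $v_0\ne u_0$. Take a small $\tau>0$ with $S(\tau)u_0\ne u_0$, and small compact neighbourhoods $O$, $O'$ of $u_0$, $v_0$ in $\Cal A$. Then there are continuous functions $\chi:\Cal A\to[0,1]$ and $\psi:\Cal A\to\R$ such that
\begin{gather*}
\chi=1\ \text{ on }S([0,\tau])O,\qquad \chi=0\ \text{ on }\Cal R\cup S([0,\tau])O',\\
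|\psi(S(\tau)u)-\psi(u)|\ge1\quad\text{for } u\in O.
\end{gather*}
Let $\Cal G$ be the set of $F\in\Cal E$ such that, for every $(u,v)\in O\times O'$, the function $F(S(t)u)-F(S(t)v)$ is not identically zero on $[0,\tau]$. By compactness, $\Cal G$ is open.

To see that $\Cal G$ is dense, take $F\in\Cal E$ and $\eb>0$. Choose $k$ so large that, for all $(u,v)\in O\times O'$, the function $F_1(S(t)u)-F_1(S(t)v)$ oscillates by less than $\eb$ on each subinterval of $[0,\tau]$ of length $\tau/k$. Replace $F_1$ by $F_1+\eb\chi\sin(2\pi k\psi)$. For every $u\in O$, the function $\psi(S(t)u)$ changes by at least $1/k$ on one such subinterval. There the added term takes both values $\pm\eb$ along $S(t)u$, while it vanishes along $S(t)v$. So the new map belongs to $\Cal G$.

The interiors of countably many sets $O\times O'$ cover all the pairs $(u_0,v_0)$ considered above. By the Baire theorem, some $F\in\Cal E$ belongs to all the corresponding sets $\Cal G$. It is injective on $\Cal R$, and hence separating. Any continuous extension of $F$ to $H$ is asymptotically determining.
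\end{proof}

\section{Polynomials along a pair of curves}\label{s3}

Throughout this section $m\ge3$. Let $E$ be a finite-dimensional real affine space and let $V_k$ be the space of polynomials on $E$ of degree at most $k$. Let $C\subset E\times E$ be an irreducible real algebraic set which is not contained in the diagonal. We denote by $x,y:C\to E$ the two projections, and by $X,Y$ the Zariski closures of their images. We assume that $X$ is not contained in a line. Put
$$
W=\{P(x)-P(y):P\in V_m\}\subset\R[C],\quad r=\dim W,\quad h=\dim V_m\big|_{X\cup Y}.
$$

We assign \emph{types} to $C$, possibly several at once:
\begin{itemize}
\item every $C$ has type $0$;
\item $C$ has type $1$ if $X=Y$ is a curve;
\item $C$ has type $k\in\{2,3\}$ if the affine hull $\aff X$ has dimension $k$ and contains $Y$, and $Y$ is not a point.
\end{itemize}
Set
\begin{equation}\label{kappa}
\kappa_0=2m-1,\qquad \kappa_k=m+k-1\quad(k=1,2,3).
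\end{equation}

\begin{proposition}\label{P.alg}
At least one of the following holds.
\begin{enumerate}
\item[(i)] For some type $k$ of $C$, either $r>\kappa_k$, or $r=\kappa_k$ and $h\ge2r+2$.
\item[(ii)] We have $r=m$, and $X=Y$ is a plane conic $a^2=q(p)$ in suitable affine coordinates $(p,a)$. Here $q$ has degree $1$ or $2$ and no multiple roots, and $x=(p,a)$, $y=(p,-a)$.
\item[(iii)] We have $r=m$ with $m$ even, and $X=Y$ is a plane conic $q=1$, where $q$ is a non-degenerate quadratic form for a suitable origin. Moreover, $y=-x$, and $W$ consists of the forms of degree $m-1$ in $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Hopf's inequality for non-zero finite-dimensional subspaces of $\R[C]$:
\begin{equation}\label{hopf}
\dim(B_1B_2)\ge\dim B_1+\dim B_2-1,
\end{equation}
where $B_1B_2$ is the span of the products. It follows by expanding in power series at a non-singular point of $C$ and comparing the lexicographically least exponents. In particular, with $n=\dim\aff X\ge2$ and $V_k(x)=\{P(x):P\in V_k\}$,
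$$
\dim (BV_k(x))\ge\dim B+kn,\qquad \dim V_k(x)\ge kn+1 .
$$
Also, if some polynomial in $V_j$, $j\le m$, vanishes on $Y$ but not on $X$, then
\begin{equation}\label{hsum}
h\ge\dim V_m(y)+\dim V_{m-j}(x).
\end{equation}

\emph{Step 1. Different affine hulls.} Let $\aff X\ne\aff Y$. Suppose first that $Y$ is not contained in a line. Exchanging $x$ and $y$ if necessary, we find $\ell\in V_1$ which vanishes on $Y$ but not on $X$. Then $W\supset\ell(x)V_{m-1}(x)$, so $r\ge2m-1$. By \eqref{hsum}, $h\ge4m$. Thus (i) holds with $k=0$.

Now let $Y$ lie in a line, and let $B=\{\ell(x):\ell\in V_1,\ \ell|_Y=0\}$. Then
$$
\dim B=\dim\aff(X\cup Y)-\dim\aff Y\ge1
$$
and $W\supset BV_{m-1}(x)$. Hence $r\ge\dim B+2(m-1)$. If $\dim B\ge2$, then $r>\kappa_0$. Otherwise $\aff Y$ is a line in the plane $\aff X$. Then $C$ has type $2$ and $r\ge2m-1>\kappa_2$.

From now on, $\aff X=\aff Y$, and we may take $E=\R^n$.

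\emph{Step 2. Cutting by hyperplanes.} We use a form of the Horace method \cite{Hir}. For a polynomial $Q$ which vanishes identically on neither $X$ nor $Y$, let
$$
r_k(Q)=\dim\{(QP)(x)-(QP)(y):P\in V_k\}.
$$
Thus $r=r_m(1)$. We claim that, for suitable non-zero affine functions $\ell,\ell',\ell''$,
\begin{align}
r_k(Q)&\ge1+r_{k-1}(Q\ell)&&(k\ge1),\label{hor1}\\
r_k(Q)&\ge n+r_{k-2}(Q\ell'\ell'')&&(k\ge2).\label{hor2}
\end{align}
By irreducibility, the new products again vanish identically on neither $X$ nor $Y$.

For \eqref{hor1}, take $(x_1,y_1)\in C$ with $x_1\ne y_1$ and $Q(x_1)\ne0$, and let $\ell$ vanish at $x_1$ and $y_1$. Evaluation at $(x_1,y_1)$ is a non-zero functional on the space defining $r_k(Q)$. It vanishes on the subspace defining $r_{k-1}(Q\ell)$.

For \eqref{hor2}, take $(x_i,y_i)\in C$, $i=1,\dots,n$, such that $Q(x_i)\ne0$, the points $x_1,\dots,x_n$ are affinely independent, and so are $x_i,y_1,\dots,y_n$ for each $i$. Each of these requirements defines a non-empty Zariski open subset of the irreducible set $C^n$, so they can be met together. Let $\ell'$ vanish at all $y_i$ and let $\ell''$ vanish at all $x_i$. Evaluation at the $n$ chosen points of $C$ maps onto $\R^n$, as one sees by taking $P\in\ell'V_1$. It vanishes for $P\in\ell'\ell''V_{k-2}$. This proves the claim.

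If $n\ge4$, iterating these inequalities gives $r\ge2m-1$. Also $h\ge4m+1$, so (i) holds with $k=0$. It remains to treat $n\in\{2,3\}$.

\emph{Step 3. Either $r\ge m+n-1$, or one of (ii), (iii) holds.} Apply \eqref{hor2} once and \eqref{hor1} $m-3$ times. We obtain
$$
r\ge n+m-3+r_1(Q)
$$
for some $Q$, and $r_1(Q)\ge1$. There is nothing to prove unless $r_1(Q)=1$. In that case $\ell(y)=\rho\,\ell(x)$ for all $\ell$ in a hyperplane of $V_1$, where $\rho=Q(x)/Q(y)\in\R(C)$. There are two possibilities.

Suppose that this hyperplane contains the constants. Then $\rho=1$, and in suitable coordinates $x=(p,a)$, $y=(p,a')$, where $p$ has $n-1$ components and $a\ne a'$. We have $W\supset(a-a')V_{m-1}(p)$, so $r\ge(n-1)(m-1)+1$. This is enough unless $n=2$ and $W=(a-a')V_{m-1}(p)$. In that case
$$
(a+a')p^i\in V_{m-1}(p),\qquad 0\le i\le m-2,
$$
so $a+a'$ is an affine function of $p$. After an affine change of coordinates, $a'=-a$. Next, $a^3p^i\in W$ for $0\le i\le m-3$, so $a^2=q(p)$ with $\deg q\le2$. Since $X$ is irreducible and is not contained in a line, $q$ is non-constant and has no multiple root. This is (ii).

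Otherwise, the hyperplane consists of the affine functions vanishing at some point, which we take as the origin. Then $y=\rho x$ with $\rho\ne1$. Let $\Cal H_k\subset\R[C]$ be the space of forms of degree $k$ in $x$. Then
$$
W=\sum_{k=1}^m(1-\rho^k)\Cal H_k,\qquad \dim\Cal H_k\ge k(n-1)+1 .
$$
If $\rho^m\ne1$, then $r\ge m(n-1)+1\ge m+n-1$. If $\rho^m=1$, then $\rho=-1$, the number $m\ge4$ is even, and
$$
W=\Cal H_1(\R+\Cal H_2)^{(m-2)/2}.
$$
For $n=3$ this gives $r\ge2m-1\ge m+2$. For $n=2$ and $1\notin\Cal H_2$, inequality \eqref{hopf} gives $r\ge2+3(m-2)/2\ge m+1$. For $n=2$ and $1\in\Cal H_2$, we obtain (iii).

\emph{Step 4. Conclusion.} Let $r\ge m+n-1=\kappa_n$. If $X=Y$ is a curve, then $C$ has type $1$ and $r>\kappa_1$. Assume that this is not so. Since $C$ has type $n$, it suffices to show that $h\ge2m+2n$.

Let $n=2$. Each of $X$, $Y$ is the whole plane or a curve of degree at least two. So the ideal of $X\cup Y$ is zero or is generated by one polynomial of degree at least four. Hence $h\ge4m-2\ge2m+4$.

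Let $n=3$. If some quadric contains exactly one of $X$, $Y$, then \eqref{hsum} gives
$$
h\ge(3m+1)+(3m-5)\ge2m+6 .
$$
If at most one quadric contains $X$, then $\dim V_2(x)\ge9$ and
$$
h\ge9+3(m-2)\ge2m+6 .
$$
In the remaining case, $X\cup Y$ lies on two distinct quadrics. They are irreducible because $X$ is irreducible and not planar, so they meet in a curve of degree at most four. A non-planar irreducible curve has degree at least three. Therefore $X=Y$ is a curve, which was excluded.
\end{proof}

\section{Polynomial determining functionals}\label{s4}

In this section we prove Theorem \ref{Th.main}. We may assume that there is a non-constant complete trajectory, so that $d\ge1$. By a \emph{cylindrical} polynomial we mean one in finitely many of the coordinates $(u,e_i)$. Every polynomial on a finite-dimensional affine subspace of $H$ is the restriction of a cylindrical one of the same degree.

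Let $M_1,M_2,\dots$ be all the monomials of degree at most $m$ in these coordinates. Fix $F^0\in\Cal P_m^N$ and consider
\begin{equation}\label{random}
F=F^0+\sum_{j\ge1}2^{-j}\theta_jM_j,
\end{equation}
where the $\theta_j$ are independent and uniformly distributed in $[-1,1]^N$. The law of $F-F^0$ has compact support in $\Cal P_m^N$. All the maps \eqref{random} have a common Lipschitz constant on $\Cal A$. We shall prove that almost surely $F$ confuses no curved pair.

\subsection*{Counting parameters}
We write $\dim_H$ for the Hausdorff dimension.

\begin{lemma}\label{L.slice}
There is a set $\Sigma\subset\Cal A$, a countable union of sets of upper box-counting dimension at most $d-1$, with the following property. A complete trajectory which is non-constant on an interval meets $\Sigma$ during that interval.
\end{lemma}

\begin{proof}
Fix $i$ and $\eb>0$. Cover $\Cal A$ by at most $C2^{k(d+\eb)}$ balls of radius $2^{-k}$. Let $n_k(c)$ be the number of these balls which meet the hyperplane $(u,e_i)=c$. Then $\int n_k(c)\,dc\le2C2^{k(d-1+\eb)}$. Hence $\sum_k2^{-k(d-1+2\eb)}n_k(c)<\infty$ for almost every $c$. As $\eb$ is arbitrary, almost every section $\Cal A\cap\{(u,e_i)=c\}$ has upper box-counting dimension at most $d-1$. Let $\Sigma$ be the union of such sections over all $i$ and a countable dense set of values $c$.
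\end{proof}

For $u\in\Sigma$, let $\mathbb K(u)\subset\R$ be the field generated by the numbers $(S(\tau)u,e_i)$ with rational $\tau\ge0$ and $i\ge1$. Put $\Cal B_0=\Sigma\times\Sigma$. For $k=1,2,3$, let $\Cal B_k$ be the set of pairs $(u,v)\in\Sigma\times\Cal A$ such that $v$ is a finite sum
$$
v=\sum_l\lambda_lS(\tau_l)u,
$$
where the $\tau_l\ge0$ are rational and the real numbers $\lambda_l$ generate an extension of $\mathbb K(u)$ of transcendence degree at most $k-1$.

\begin{lemma}\label{L.count}
Under condition \eqref{cond}, $\dim_H\Cal B_k<N\kappa_k$ for $k=0,1,2,3$.
\end{lemma}

\begin{proof}
We have $\dim_H\Cal B_0\le2(d-1)<N\kappa_0$. Let $k\ge1$ and $(u,v)\in\Cal B_k$. For some $\mu\in\R^{k-1}$, every $\lambda_l$ is algebraic over $\mathbb K(u)(\mu)$. Thus it is a simple root of a polynomial whose coefficients are integer polynomials in $\mu$ and in finitely many numbers $(S(\tau)u,e_i)$ with rational $\tau$. There are countably many such expressions, and simple roots are locally smooth functions of the coefficients. By \eqref{lip}, $\Cal B_k$ is covered by countably many Lipschitz images of subsets of $\Sigma\times\R^{k-1}$. Since $d-1<Nm$,
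$$
\dim_H\Cal B_k\le(d-1)+(k-1)<N(m+k-1).\qedhere
$$
\end{proof}

\subsection*{Counting conditions}
Let $x,y$ be complete trajectories and let $I$ be an interval. Consider the linear map which sends a cylindrical polynomial $P$ of degree at most $m$ to the function $P(x(t))-P(y(t))$ on $I$. Denote its image by $W(I)$ and its kernel by $U(I)$. We call $\dim W(I)$ the \emph{rank} of the pair on $I$. The pair is \emph{rigid} on $I$ if
$$
\frac d{dt}P(y(t))\notin W(I)\quad\text{for some }P\in U(I).
$$
Rigidity allows us to discard the relative time shift as a parameter.

\begin{lemma}\label{L.trans}
Let $\kappa\ge1$ be an integer and let $\Cal B\subset\Cal A\times\Cal A$ satisfy $\dim_H\Cal B<N\kappa$. Almost surely, $F$ confuses no pair $(x,y)$ for which there are times $t_1,t_2\le t_0$ with the following properties:
\begin{enumerate}
\item $(x(t_1),y(t_2))\in\Cal B$;
\item on $I=(t_0,\infty)$, either the rank exceeds $\kappa$, or it equals $\kappa$ and the pair is rigid.
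\end{enumerate}
\end{lemma}

\begin{proof}
Shift the time so that $t_1=0$, and put $z=(u,v,s)=(x(0),y(t_2),t_2)\in\Cal B\times\R$. For $\tau>\max\{0,s\}$, define
$$
D_\tau(z)P=P(S(\tau)u)-P(S(\tau-s)v).
$$
If $F$ confuses the pair, then $D_\tau(z)F=0$ for all such $\tau$.

We first make a general observation. Fix times $\tau_1,\dots,\tau_\nu$ and monomials $P_1,\dots,P_\nu$ among the $M_j$. Let $Z$ be a set of points $z$ with $\dim_HZ<N\nu$, on which the determinant $\det[D_{\tau_i}(z)P_j]$ is defined and non-zero. Then almost surely there is no $z\in Z$ with $D_{\tau_i}(z)F=0$ for all $i$.

To prove this, we split $Z$ into countably many parts and assume that $s$ is bounded and the determinant is bounded away from zero. Condition on all the coefficients in \eqref{random} except those of $P_1,\dots,P_\nu$. We see that
$$
\mathbb P\big(\max_i|D_{\tau_i}(z)F|\le\eb\big)\le C\eb^{N\nu}
$$
uniformly in $z\in Z$. By \eqref{lip}, $D_{\tau_i}(z)F$ is Lipschitz in $z$, uniformly in $F$. So the outer probability that a common zero exists in a subset of $Z$ of diameter at most $\eb$ is at most $C'\eb^{N\nu}$. Since $Z$ has zero $N\nu$-dimensional Hausdorff measure, the observation follows.

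Suppose that the rank exceeds $\kappa$. Then such a determinant of order $\nu=\kappa+1$ is non-zero at $z$ for some monomials and some rational times. There are countably many choices, and
$$
\dim_H(\Cal B\times\R)<N\kappa+1\le N\nu .
$$
So the observation applies.

Suppose that the rank is $\kappa$ and the pair is rigid. Choose monomials $P_1,\dots,P_\kappa$ which give a base of $W(I)$, and choose $P_0\in U(I)$ with $\frac d{dt}P_0(y(t))\notin W(I)$. These $\kappa+1$ continuous functions of $t$ remain independent on some rational times $\tau_0,\dots,\tau_\kappa\in I$. Consider
$$
\Delta=\det[D_{\tau_i}(\cdot)P_j]_{i,j=0}^\kappa .
$$
The entries coming from $P_0$ vanish at $z$, and their $s$-derivatives are the values of $\frac d{dt}P_0(y(t))$. Hence
\begin{equation}\label{graph}
\Delta(z)=0,\qquad\partial_s\Delta(z)\ne0 .
\end{equation}
The determinant is linear in $P_0$, and it vanishes at $z$ for every choice of $P_0$ because the rank is $\kappa$. So \eqref{graph} persists when $P_0$ is replaced by one of its monomials. Thus only countably many functions $\Delta$ are needed.

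Each $\Delta$ is locally Lipschitz, and $\partial_s\Delta$ is continuous. Near a point satisfying \eqref{graph}, any two zeros of $\Delta$ therefore satisfy
$$
|s-s'|\le C(\|u-u'\|_H+\|v-v'\|_H).
$$
So the subset of $\Cal B\times\R$ defined by \eqref{graph} is a countable union of Lipschitz graphs over subsets of $\Cal B$. Its dimension is less than $N\kappa$, and the observation applies with $\nu=\kappa$.
\end{proof}

\begin{proposition}\label{P.cover}
Every curved pair has properties (1) and (2) of Lemma \ref{L.trans} with $(\Cal B,\kappa)=(\Cal B_k,\kappa_k)$ for some $k\in\{0,1,2,3\}$.
\end{proposition}

\begin{proof}
Let $J$ be the interval from the definition of a curved pair. A trajectory which is constant on an interval stays constant afterwards. So both trajectories meet $\Sigma$ before the time $\inf J$. If the rank on $J$ is infinite, we take $k=0$ and $t_0=\inf J$. Assume that it is finite.

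\emph{Step 1. Reduction to an irreducible set.} The functions $(x(t)-y(t),e_i)$ belong to $W(J)$. Hence $x-y$ takes values in a finite-dimensional space $E_0$ on $J$. Let $\ell_1,\dots,\ell_n$ be cylindrical linear functions which are coordinates on $E_0$. If a cylindrical linear function $\ell$ vanishes on $E_0$, then the polynomials $\ell\ell_i$ show that
$$
\ell(x(t))\,\ell_i(x(t)-y(t))\in W(J),\qquad i=1,\dots,n .
$$
The functions $\ell_i(x(t)-y(t))$ have no common zero on $J$. So the functions $\ell(x(t))$ span a finite-dimensional space. It follows that $x(J)$ and $y(J)$ lie in a finite-dimensional space $E$.

In $E$, the curve $x|_J$ is $C^1$ and has non-zero velocity. If it were contained in a finite union of lines, it would locally coincide with its tangent line, and so would lie in a single line. Hence the Zariski closure of $\{(x(t),y(t)):t\in J\}$ has an irreducible component $C$ whose first projection is not contained in a line.

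Let $T$ be the open set of times $t\in J$ at which $(x(t),y(t))$ lies on no other component. The corresponding points are Zariski dense in $C$. In particular, $C$ is not contained in the diagonal. We use the notation of Section \ref{s3} for $C$.

Finitely many of these points suffice to test whether a polynomial of degree at most $m$ on $E\times E$ vanishes on $C$. Choose $t_0\in T$ smaller than all the corresponding times, and put $I=(t_0,\infty)$. Then the rank on $I$ is at least $r$. If it equals $r$, then $U(I)$ consists of exactly those $P$ for which $P(x)=P(y)$ on $C$.

\emph{Step 2. If $C$ has type $k$, then property (1) holds for $\Cal B_k$.} This is clear for $k=0$. Let $k\ge1$. Choose $t_1<\inf J$ with $u=x(t_1)\in\Sigma$. The points $x(t)$ with $t\in T\cap(t_1+\mathbb Q)$ are Zariski dense in $X$. Choose an affine base of $\aff X$ among them. By Cramer's rule, the barycentric coordinates of all these points belong to $\mathbb K(u)$. So in these coordinates $X$ is defined over $\mathbb K(u)$.

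Since $Y$ is not a point, $y$ is not constant on $I$. Hence it is not constant on an interval $(t_0-\eb,t_0)\subset T$. At some time $t_2$ in this interval, a barycentric coordinate which is non-constant on $Y$ takes a rational value. If $k\in\{2,3\}$, the $k+1$ barycentric coordinates of $y(t_2)$ then have transcendence degree at most $k-1$. If $k=1$, then $y(t_2)$ lies in a finite section of the curve $X$, and this section is defined over $\mathbb K(u)$. So its coordinates are algebraic over $\mathbb K(u)$. In both cases $(x(t_1),y(t_2))\in\Cal B_k$.

In each alternative of Proposition \ref{P.alg}, we have $r\ge\kappa_k$ for the relevant type $k$, where $k=1$ in (ii) and (iii). Thus it remains to prove rigidity when the rank on $I$ is $r=\kappa_k$.

\emph{Step 3. Rigidity in case (i).} Here $h\ge2r+2$. The restrictions of $U(I)$ to $X\cup Y$ form a space of dimension $h-r$. An element of $U(I)$ which vanishes on $y(I)$ vanishes on $Y$, and hence on $X$. So the functions $P(y(t))$, $P\in U(I)$, span a space of dimension at least $h-r$ on $I$. Their derivatives span a space of dimension at least $h-r-1>r$, which cannot be contained in $W(I)$.

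\emph{Step 4. Rigidity in case (iii).} Write $q=\zeta\zeta'$ with complex linear forms $\zeta,\zeta'$, so that $\zeta'=1/\zeta$ on the conic. The polynomials $\zeta^m$ and $(\zeta')^m$ belong to the complexification of $U(I)$. On an interval contained in $T\cap I$, the function $\zeta=\zeta(y(t))$ is non-constant. If the pair is not rigid, then on that interval
$$
\zeta^{m-1}\dot\zeta=L_1(\zeta),\qquad \zeta^{-m-1}\dot\zeta=L_2(\zeta),
$$
where $L_1,L_2$ are Laurent polynomials with exponents between $1-m$ and $m-1$. Hence $L_1=\zeta^{2m}L_2$ identically. This forces $L_1=L_2=0$ and $\dot\zeta=0$, a contradiction.

\emph{Step 5. Rigidity in case (ii).} Extend $p$ and $a$ to cylindrical affine functions on $H$. Let $\mathbf e$ be the unit coordinate vector of the $a$-axis in the plane of the conic. The space $U(I)$ contains all cylindrical affine functions which are constant along $\mathbf e$. Thus, on the whole of $I$,
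$$
x(t)-y(t)=2w(t)\mathbf e,\qquad p(x(t))=p(y(t))=:p(t),
$$
for a scalar $C^1$ function $w$. The space $W(I)$ is spanned by $wp^i$, $0\le i\le m-1$. Since $a^2$ and $a(a^2-q(p))$ also belong to $U(I)$, we have $w^2=q(p)$ whenever $w\ne0$.

Suppose that the pair is not rigid. As $p,p^m\in U(I)$, we get
$$
\dot p=wL_1(p),\qquad mp^{m-1}\dot p=wL_2(p)\qquad\text{on }I,
$$
where $L_1,L_2$ are polynomials of degree at most $m-1$. On an interval contained in $T\cap I$, we have $w\ne0$ and $p$ is non-constant. Therefore $mp^{m-1}L_1=L_2$ identically, and $L_1$ is a constant $\gamma\ne0$.

Let $(t_0,t_*)$ be the part of $I$ on which $x\ne y$. There
$$
\dot p=\gamma w\ne0,\qquad w^2=q(p),\qquad \dot w=\tfrac12\gamma q'(p).
$$
The function $p$ is monotone and bounded, so it has a limit $p_*$ at $t_*$. We have $q(p_*)=0$. Indeed, $w(t_*)=0$ if $t_*<\infty$, while $\dot p^{\,2}\to\gamma^2q(p_*)$ if $t_*=\infty$. This root is simple, so $\dot w$ has a non-zero limit at $t_*$. If $t_*=\infty$, this contradicts the boundedness of $w$. If $t_*<\infty$, it contradicts the fact that $w$ is $C^1$ and vanishes for $t\ge t_*$.
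\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.main}]
By Lemmas \ref{L.count} and \ref{L.trans} and Proposition \ref{P.cover}, for every $F^0$ the map \eqref{random} almost surely confuses no curved pair. The pairs of complete trajectories form a compact metrizable space under locally uniform convergence, and the curved pairs form an open subset. So the maps which confuse some curved pair form an $F_\sigma$ subset of $\Cal P_m^N$. Its complement is therefore prevalent.

By Lemma \ref{L.curved}, an element of this complement which is injective on $\Cal R$ is separating, and hence asymptotically determining. Injectivity on $\Cal R$ is also necessary. If $\Cal R$ is finite, the map \eqref{random} is almost surely injective on it.
\end{proof}

\begin{remark}
The argument uses only that $F^0$ is continuous on $H$ and Lipschitz on $\Cal A$. So when $\Cal R$ is finite, any such system of observables becomes determining after an arbitrarily small polynomial perturbation of degree $m$.
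\end{remark}

\section{An example: sharpness of the degree}\label{s5}

We now prove Theorem \ref{Th.sharp}. Put $j=N(2m-1)\ge2$. The attractor will contain a family of parallel circles indexed by a set of dimension at most $j/2$, which no polynomial map of degree $m$ embeds in $\R^j$.

For odd $j$ we need a Cantor set of dimension at most $1/2$ which meets its own small distortions. The construction uses the familiar device of splitting digits into alternating blocks; compare the stable intersections of \cite{MY}.

\begin{lemma}\label{L.cantor}
There is a compact set $\Cal C\subset[-1,1]$ with $0\in\Cal C$ and $\dim_B\Cal C\le1/2$ which has the following property. For every $\eta>0$ there is $\eb>0$ such that, if $\phi\in C^1[-\eta,\eta]$, $1/2\le\phi'\le2$ and $|\phi(0)|\le\eb$, then $\phi(c)\in\Cal C$ for some $c\in\Cal C\cap[-\eta,\eta]$.
\end{lemma}

\begin{proof}
For $k\ge2$, let $\eb_k=2^{-k^2}$ and $D_k=\eb_{k+1}\mathbb Z\cap[-5\eb_k,5\eb_k]$. Set
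$$
\Cal C=\sum_{k\text{ odd}}D_k\ \cup\ \sum_{k\text{ even}}D_k .
$$
Since $\#D_k\le11\cdot2^{2k+1}$, this set is covered by $2^{k^2/2+O(k)}$ intervals of length $O(\eb_k)$. As $\log\eb_{k+1}/\log\eb_k\to1$, we obtain $\dim_B\Cal C\le1/2$.

Choose $k_0$ with $5\sum_{k\ge k_0}\eb_k<\eta$, and put $\eb=2\eb_{k_0}$. Start from $c=c'=0$ at level $k=k_0$. Suppose that $|\phi(c)-c'|\le2\eb_k$ at level $k$. If $k$ is even, adding a suitable element of $D_k$ to $c'$ reduces the error to at most $\eb_{k+1}$. If $k$ is odd, then $\phi(c+\sigma)=c'$ for some $|\sigma|\le4\eb_k$. Adding to $c$ the element of $D_k$ nearest to $\sigma$ reduces the error to at most $2\eb_{k+1}$. In the limit we obtain $c,c'\in\Cal C$ with $\phi(c)=c'$.
\end{proof}

Let $n=\lfloor j/2\rfloor$. Write the points of $\R^{j+1}$ as $\xi=(a,a',c,w)$, where $a,a'\in\R^n$ and $c,w\in\R$. If $j$ is even, the variable $c$ and everything related to it is omitted.

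Choose finitely many pairs $(b_l,O_l)\in\R^{j+1}\times GL^+_{j+1}(\R)$, with distinct $b_l$, such that no non-zero polynomial in $(b,O)$ of degree at most $jm$ vanishes at all of them. This is possible because these polynomials form a finite-dimensional space. Choose distinct numbers $w_l\in(0,1/2)$ and put $\xi_l=(0,0,0,w_l)$. Let $\Psi$ be a smooth diffeomorphism of $\R^{j+1}$, equal to the identity outside a compact set, such that
$$
\Psi(\xi_l)=b_l,\qquad D\Psi(\xi_l)=O_l .
$$
Finally, set
\begin{gather*}
\Omega=\bigcup_l\{w_l,\ w_l+2^{-1},\ w_l+2^{-2},\dots\},\\
\Xi=\{(a,0):|a|\le1\}\cup\{(0,a'):|a'|\le1\},\qquad K=\Xi\times\Cal C\times\Omega .
\end{gather*}
Since $\dim_B\Omega=0$, we have $\dim_BK\le j/2$.

\begin{lemma}\label{L.noninj}
No polynomial map $G:\R^{j+1}\to\R^j$ of degree at most $m$ is injective on $\Psi(K)$.
\end{lemma}

\begin{proof}
Let $\rho\le j$ be the maximal rank of $DG$. We may assume that $\rho\ge1$. Some $\rho\times\rho$ minor in the first $\rho$ columns of $DG(b)O$ is a non-zero polynomial in $(b,O)$ of degree at most $jm$. It is non-zero at some $(b_l,O_l)$. So $G\circ\Psi$ has constant rank $\rho$ near $\xi_l$. By the constant rank theorem, it is there a function of $\rho$ of its components. These form a map $\hat G$ whose derivative in the first $\rho$ variables is invertible at $\xi_l$. It suffices to solve
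\begin{equation}\label{coinc}
\hat G(a,0,c,w_l)=\hat G(0,a',c',w_l+\omega)
\end{equation}
with small $a,a'$, small $c,c'\in\Cal C$, and $\omega=2^{-k}$ for a large $k$.

If $\rho\le2n$, take $c=c'=0$. The implicit function theorem solves \eqref{coinc} for the first $\rho$ components of $(a,a')$, with the other components equal to zero.

If $\rho=j=2n+1$, the same theorem gives $(a,a',c')$ as a smooth function of $(c,\omega)$ near zero. Write $c'=\phi_\omega(c)$. Then $\phi_0(c)=c$. So Lemma \ref{L.cantor} applies to $\phi_\omega$ on a fixed small interval once $\omega$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.sharp}]
Introduce one more variable $z\in\mathbb C$, and let $\mathbb S=\{|z|=1\}$. Adding the blocks of variables $z$, $w$, $c$, $(a,a')$ one at a time, define
\begin{align*}
\Cal A_1&=\{|z|\le1\},\\
\Cal A_2&=(\Cal A_1\times\{0\})\cup(\mathbb S\times[-1,1]),\\
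\Cal A_3&=(\Cal A_2\times\{0\})\cup(\mathbb S\times\Omega\times[-1,1]),\\
\Cal A_4&=(\Cal A_3\times\{0\})\cup(\mathbb S\times\Omega\times\Cal C\times\Xi).
\end{align*}
For even $j$, the set $\Cal A_3$ is simply $\Cal A_2$. Let $\chi_i\ge0$ be a smooth function of the variables of $\Cal A_i$ which vanishes exactly on $\Cal A_i$, equals one outside a compact set, and is invariant under rotations of $z$. Consider the system
\begin{equation}\label{ode}
\dot z=\mathrm iz-\chi_1z,\quad\dot w=-\chi_2w,\quad\dot c=-\chi_3c,\quad(\dot a,\dot a')=-\chi_4\,(a,a').
\end{equation}
Its vector field points strictly inwards on all large spheres, so it has a global attractor.

We claim that this attractor is $\Cal A_4$. On $\Cal A_4$ the flow is the rotation of $z$, so $\Cal A_4$ is contained in the attractor. Conversely, consider a bounded complete solution. The equation for $|z|$ shows that $|z|\le1$. Suppose that the first $i-1$ blocks lie in $\Cal A_{i-1}$, so that they only rotate. The next block then moves along a ray, and its modulus solves an autonomous equation $\dot\varrho=-\chi(\varrho)\varrho$. The fibres of $\Cal A_i$ are star-shaped about zero, so $\chi$ vanishes exactly on an interval $[0,\varrho_0]$. Boundedness as $t\to-\infty$ forces $\varrho\le\varrho_0$. The claim follows by induction.

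Thus the origin is the only equilibrium, the attractor contains $\mathbb S\times K$, and
$$
\dim_B\Cal A_4\le\max\{2,1+j/2\}=1+j/2 .
$$

Transport \eqref{ode} by the map $(z,\xi)\mapsto(z,\Psi(\xi))$. The resulting field $\Cal V$ on $\R^{j+3}$ still satisfies $(\Cal V(u),u)<0$ for large $|u|$. Indeed, $\Psi$ is the identity for large $\xi$, and for bounded $\xi$ the term $-|z|^2$ dominates. Interpolating with $-u$, we may arrange that $\Cal V(u)=-u$ far away without changing the attractor.

Let $H=\ell^2$, and let $\Pi$ be the projector onto the first $j+3$ coordinates. Put $Ae_i=e_i$ for $i\le j+3$ and $Ae_i=ie_i$ otherwise. Set $g=0$ and $f(u)=\Cal V(\Pi u)+\Pi u$. Then $f$ is smooth, bounded and globally Lipschitz. Equation \eqref{eq} has the same attractor and the same single equilibrium as the field $\Cal V$.

For every $b\in\Psi(K)$, the circle $u_b(t)=(e^{\mathrm it},b)$ is a trajectory. Let $F\in\Cal P_m^N$. Every monomial of $F(z,b)$ which involves $b$ has degree at most $m-1$ in $z,\bar z$. Therefore
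$$
F(u_b(t))=F(e^{\mathrm it},0)+G_0(b)+\sum_{k=1}^{m-1}\big(G_k(b)\cos kt+\tilde G_k(b)\sin kt\big).
$$
The coefficients $G_0,G_k,\tilde G_k$ together form a polynomial map $G:\R^{j+1}\to\R^j$ of degree at most $m$. By Lemma \ref{L.noninj}, $G(b)=G(b')$ for two distinct points $b,b'\in\Psi(K)$. Then $F(u_b(t))\equiv F(u_{b'}(t))$, while $\|u_b(t)-u_{b'}(t)\|_H$ is a positive constant. So $F$ is not asymptotically determining.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor.deg}]
The number $m=\lfloor d+1/2\rfloor$ satisfies $m\ge3$ and $m>d-1/2$, so Theorem \ref{Th.main} applies with $N=1$. Theorem \ref{Th.sharp}, applied to the degree $m-1\ge2$, gives a counterexample with $\dim_B\Cal A\le m-1/2\le d$.
\end{proof}

\begin{remark}
It is stated in \cite[Example 5.2]{KKZ} that a quadratic functional suffices for two identical harmonic oscillators in $\R^4$. This needs a correction. As shown there, every linear functional vanishes on some non-zero trajectory $u(t)$. So a quadratic polynomial with that linear part confuses $u(t)$ and $-u(t)$. For a dissipative modification of this system with one equilibrium, Theorem \ref{Th.main} gives prevalent determining polynomials of degree four.
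\end{remark}

\section{Open problems}\label{s6}

\begin{problem}
Does Theorem \ref{Th.main} hold for $m=2$? The necessity of \eqref{cond} in this case follows from Theorem \ref{Th.sharp}. Our proof of sufficiency breaks down for pairs of trajectories lying in a common plane. For example, $y=-x$ gives $r=2$ along any plane curve. In particular, for $2\le d<5/2$ and $N=1$, Theorems \ref{Th.main} and \ref{Th.sharp} show only that the optimal degree is two or three.
\end{problem}

\begin{problem}
Theorem \ref{Th.main} uses the whole signal $F(u(t))$. We do not claim that finitely many delayed values of it give an embedding of the attractor. Such an embedding is what leads to the scalar delay equation of \cite[Corollary 1.2]{KKZ}. What is the optimal degree for this stronger property?
\end{problem}

\end{document}
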